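\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\N}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\MT{\operatorname{MT}}
\newcommand\Fil{\operatorname{Fil}}
\newcommand\End{\operatorname{End}}
\newcommand\id{\mathrm{id}}
\begin{document}

\title[CM periods in the `poor man's ad\`ele ring']{Algebraic independence of CM periods\\in the `poor man's ad\`ele ring'}
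\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal A$ be the ring of sequences $(t_p\bmod p)_p$ indexed by all large primes. We prove that the $\mathcal A$-valued periods of an abelian variety over $\mathbb Q$ with complex multiplication have the transcendence degree predicted by Rosen's analogue of Grothendieck's period conjecture. We also prove the $\mathcal A$-version of the Lang--Rohrlich conjecture: for $N\ge3$ the factorials $(\lfloor ap/N\rfloor!\bmod p)_p$, where $0<a<N$, generate an algebra of transcendence degree $\varphi(N)/2$. Hecke eigenvalues of CM newforms of arbitrary weights $\ge2$, with distinct CM fields, are shown to be algebraically independent. The results are unconditional and come with power-saving bounds for the exceptional primes. Earlier theorems on Frobenius traces in $\mathcal A$ gave the transcendence of a single element.
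\end{abstract}

\maketitle

%==================================================

\section{Motivation and results}
\label{s1}

Finite multiple zeta values, Fermat quotients and Frobenius traces all live in the `poor man's ad\`ele ring'
\[
\cA=\bigg(\prod_p\Z/p\Z\bigg)\bigg/\bigg(\bigoplus_p\Z/p\Z\bigg)
\]
of \cite{KZ,Ko09}. Its elements are sequences $(t_p)_p$ of residues given for all large primes~$p$, and the constant sequences make it a $\Q$-algebra. Elements $(t_{1,p})_p,\dots,(t_{r,p})_p$ are \emph{algebraically independent} if, for every non-zero $Q\in\Z[x_1,\dots,x_r]$, we have $Q(t_{1,p},\dots,t_{r,p})\not\equiv0\bmod p$ for infinitely many~$p$. For $r=1$ this is `na\"\i ve' transcendence, which implies transcendence in the sense of Rosen~\cite{Ro20}; see~\cite{MS26}. The \emph{transcendence degree} of a subalgebra of $\cA$ is the largest number of algebraically independent elements in it.

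In \cite[Section~6]{Ro18} Rosen attaches elements of $\cA$ to any smooth projective variety over~$\Q$. For large $p$, the crystalline Frobenius $F_p$ acts on the de Rham cohomology tensored with $\Q_p$, and its restriction to the step $\Fil^n$ of the Hodge filtration is divisible by~$p^n$. The entries of $p^{-n}F_p|_{\Fil^n}$ in rational bases, taken modulo $p$, are the \emph{$\cA$-valued periods} of the variety. Rosen conjectures that all polynomial relations among them have a motivic origin. For an abelian variety $A$ with Mumford--Tate group $\MT(A)$, this predicts that the algebra $\cP(A)\subset\cA$ generated by the periods of $H^1_{\mathrm{dR}}(A)$ has transcendence degree $\dim\MT(A)-1$. One dimension is lost in comparison with Grothendieck's conjecture because the counterpart of $2\pi i$ is $p$, which vanishes in~$\cA$.

Varieties of dimension zero are understood~\cite{Ro20}. In positive dimension, Luca and Zudilin \cite{LZ25a} drew attention to the Frobenius traces $(a_p)_p$ of elliptic curves and of Hecke eigenforms of any weight. They proved the transcendence for elliptic curves without complex multiplication (CM) in~\cite{LZ25b}. Matsusaka and Seki \cite{MS26} and Tsuruta \cite{Ts26} covered all elliptic curves over $\Q$, and the latter paper also treats some abelian varieties. On the mixed Tate side, Matsusaka \cite{Ma26} and Bachmann \cite{Ba26} have recently proved non-vanishing results, which include the infinitude of non-Wolstenholme and of non-Wieferich primes. Algebraic independence is another matter. An independent pair designed for the purpose is given in \cite{MS26}, where the problem for elements of arithmetic origin is described as difficult. The following example shows where the available method stops.

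\begin{example}
\label{ex:Gauss}
For a rational number $s$ with $0\le s<1$, put
\[
\bg(s)=\big(\lfloor sp\rfloor!\bmod p\big)_p\in\cA.
\]
These elements play the role of the values of the gamma function. Write a prime $p=4f+1$ as $u^2+v^2$ with $u\equiv1\bmod4$. Gauss's congruence $\binom{2f}{f}\equiv2u$ and Wilson's theorem give $f!^{-4}\equiv-4u^2\bmod p$. Let $Q\in\Z[x]$ be non-zero, and count the primes $p\in[X,2X]$ that divide their own $Q(-4u^2)$. There are $O(\sqrt X)$ values of $u$. Those with $Q(-4u^2)\ne0$ account for $O(1)$ primes each, and the finitely many others for $O(\sqrt X)$ primes each. Hence $\bg(1/4)$ is transcendental. This way of counting is the one of \cite{LZ25b,MS26}.

A congruence of Jacobi does the same for $\bg(1/3)$, by means of $4p=w^2+27z^2$. For a relation between $\bg(1/4)$ and $\bg(1/3)$, however, the pair $(u,w)$ ranges over $\asymp X$ values. This exceeds the number of primes, and the count gives nothing.
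\end{example}

We remove this obstacle throughout the theory of complex multiplication. An abelian variety $A$ of dimension $g\ge1$ over $\Q$ is said to have CM if $\End(A_{\Qb})\otimes\Q$ contains a commutative semisimple algebra of dimension~$2g$.

\begin{theorem}
\label{thm:periods}
For every abelian variety $A$ over $\Q$ with CM, the algebra $\cP(A)$ has transcendence degree $\dim\MT(A)-1$.
\end{theorem}

The Lang--Rohrlich conjecture \cite{La78} says that the functional equations of the gamma function account for all algebraic dependence among its values at rational points. (For announcements on the complex conjecture, which we do not use, see \cite{Wa26} and the references there.) To state the counterpart in $\cA$, fix $N\ge3$. For $s\in\frac1N\Z/\Z$ define an odd function $b_s$ on $(\Z/N\Z)^\times$ by
\[
b_s(t)=\{ts\}-\tfrac12\quad\text{if } s\ne0,\qquad b_0=0,
\]
where $\{\,\cdot\,\}$ is the fractional part.

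\begin{theorem}
\label{thm:gamma}
Let $s_1,\dots,s_r\in\frac1N\Z\cap(0,1)$. The elements $\bg(s_1),\dots,\bg(s_r)$ are algebraically independent if and only if $b_{s_1},\dots,b_{s_r}$ are linearly independent over~$\Q$. In that case, for each non-zero $Q\in\Z[x_1,\dots,x_r]$, the congruence
\[
Q\big(\lfloor s_1p\rfloor!,\dots,\lfloor s_rp\rfloor!\big)\equiv0\bmod p
\]
holds for only $O(X^{1-1/\varphi(N)})$ primes $p\le X$ with $p\equiv1\bmod N$. The algebra generated by all $\bg(a/N)$, $0<a<N$, has transcendence degree $\varphi(N)/2$.
\end{theorem}

Thus $\bg(s)$ is transcendental for every $s\ne0,\frac12$, and the pair $\bg(1/3),\bg(1/4)$ is algebraically independent. So are the $(N-1)/2$ elements $\bg(a/N)$, $0<a<N/2$, when $N$ is an odd prime.

For Hecke eigenvalues we obtain the following.

\begin{theorem}
\label{thm:forms}
Let $f_1,\dots,f_r$ be newforms of weights at least $2$ with CM by pairwise distinct imaginary quadratic fields, and let $k$ be the compositum of these fields. For each non-zero $Q\in\Qb[x_1,\dots,x_r]$, only $O(X^{1-1/[k:\Q]})$ primes $p\le X$ that split completely in $k$ satisfy
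\[
Q\big(a_p(f_1),\dots,a_p(f_r)\big)\equiv0
\]
modulo some prime above $p$. In particular, if the forms have rational coefficients, then the elements $(a_p(f_i))_p\in\cA$ are algebraically independent.
\end{theorem}

This applies to CM elliptic curves over $\Q$ that are pairwise non-isogenous over~$\Qb$. Our last theorem describes the zeros of any polynomial in Frobenius traces, with no splitting condition on~$p$. Call a set of primes \emph{Frobenian} if it is defined by a condition on the Frobenius class in some finite Galois extension of~$\Q$. For finite algebraic numbers the zero sets are Frobenian~\cite{Ro20}.

\begin{theorem}
\label{thm:zeros}
Let $A$ be an abelian variety of dimension $g$ over $\Q$ with CM, and let $T^{2g}+c_1(p)T^{2g-1}+\dots+c_{2g}(p)$ be its Frobenius polynomial at $p$. There is $\delta=\delta(A)>0$ with the following property. For every $Q\in\Z[x_1,\dots,x_{2g}]$ there is a Frobenian set $S$ such that
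\[
Q\big(c_1(p),\dots,c_{2g}(p)\big)\equiv0\bmod p
\]
holds for all large $p\in S$, and for only $O(X^{1-\delta})$ primes $p\le X$ outside $S$. If $Q(0,\dots,0)\ne0$, one can take $S$ empty.
\end{theorem}

The choice $Q=1+x_1+\dots+x_{2g}$ shows that $p$ divides $\#A(\mathbb F_p)$ for only $O(X^{1-\delta})$ primes $p\le X$. So the anomalous primes of Mazur \cite{Ma72} have density zero for CM abelian varieties over $\Q$ of any dimension.

All four theorems are deduced from one statement about Hecke characters, Theorem~\ref{thm:Hecke}. We do not prove Rosen's conjecture for $A$ in its full form, which asks for the exact ideal of relations; what is missing is explained in Section~\ref{s5}.

%==================================================

\section{Linear independence of Hecke characters}
\label{s2}

Let $k\subset\Qb\subset\C$ be a number field of degree $m$, not necessarily Galois, with embeddings $\tau_1=\id,\tau_2,\dots,\tau_m$. By a \emph{Hecke character} modulo $\ff$ we always mean an algebraic one. It is a homomorphism $\chi$ from the group of fractional ideals prime to $\ff$ to $\Qb^\times$ such that
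\[
\chi((\alpha))=\prod_\tau\tau(\alpha)^{n(\tau)}
\quad\text{for all totally positive }\alpha\equiv1\bmod^{\times}\ff .
\]
The integer vector $n=(n(\tau))_\tau$ is the \emph{type} of $\chi$. We call $\chi$ \emph{reduced} if $n(\id)=0$. The norm $\N$ has type $(1,\dots,1)$, so $\chi^*=\chi\N^{-n(\id)}$ is reduced for every $\chi$. Ray classes are taken in the narrow sense.

Throughout, $\fP$ is a maximal ideal of the ring of all algebraic integers, $p$ is the rational prime below it, and $\fp=\fP\cap k$. We say that $\fP$ has \emph{degree one} if $\N\fp=p$. Finitely many $p$ are discarded without comment, and implied constants may depend on all the fixed data. Normalise the valuation by $v_\fP(p)=1$. For $\fP$ of degree one we have
\begin{equation}
\label{eq:val}
v_\fP(\chi(\fp))=n(\id).
\end{equation}
Indeed, write $\fp^h=(\beta)$ with $h\ge1$ and $\beta\equiv1\bmod\ff$ totally positive. Then $v_\fP(\beta)=h$ and $\prod_\tau\tau(\beta)=p^h$, so $\tau(\beta)$ is a unit at $\fP$ for every $\tau\ne\id$.

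We evaluate a character at $\fp$ and reduce the value modulo a prime above the same~$\fp$. Since the modulus moves with the argument, Chebotarev's theorem does not control these residues.

\begin{theorem}
\label{thm:Hecke}
Let $\chi_1,\dots,\chi_r$ be reduced Hecke characters of $k$ modulo $\ff$, let $\Phi=c_1\chi_1+\dots+c_r\chi_r$ with $c_i\in\Qb$, and let $C$ be a ray class modulo $\ff$. Assume that, for at least one type $n$, the sum of the terms $c_i\chi_i$ of type $n$ does not vanish identically on $C$. \textup(This holds whenever $\Phi$ does not vanish identically on~$C$.\textup) Then only $O(X^{1-1/m})$ primes $p\le X$ lie below some $\fP$ of degree one such that
\[
\fp\in C\quad\text{and}\quad\Phi(\fp)\equiv0\bmod\fP .
\]
\end{theorem}

The idea is to count generators $\alpha$ of $\fp$ instead of the values of the characters, and to notice that only the class of $\alpha$ modulo $\Z$ matters. This is an instance of Ekedahl's geometric sieve \cite{Ek91}, in the quantitative form due to Bhargava \cite{Bh14}: modulo $\fP$, the lattice point $\alpha$ falls on a fixed variety of codimension two. The case we need is simple enough to be proved directly.

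\begin{proof}[Proof of Theorem~\textup{\ref{thm:Hecke}}]
If $m=1$, then $\Phi$ is a non-zero constant on $C$ and the claim is clear. Let $m\ge2$. It is enough to count the primes $p\in[X,2X]$ in question. For each of them choose one $\fP$ as in the statement.

Fix an integral ideal $\fa$ in the class $C^{-1}$. Then $\fa\fp=(\alpha)$ for a totally positive $\alpha\in\cO_k$ with $\alpha\equiv1\bmod\ff$. The totally positive units congruent to $1$ modulo $\ff$ have finite index in $\cO_k^\times$. By Dirichlet's unit theorem we may therefore choose $\alpha$ with $|\tau_j(\alpha)|\ll X^{1/m}$ for all $j$. In a fixed $\Z$-basis $\omega_1=1,\omega_2,\dots,\omega_m$ of $\cO_k$ this reads
\[
\alpha=u_1+u_2\omega_2+\dots+u_m\omega_m,\qquad u_j\in\Z,\quad |u_j|\le B,
\]
for an integer $B\ll X^{1/m}$. Note that $\alpha$ determines $p=\N(\alpha)/\N\fa$.

Let $n_i$ be the type of $\chi_i$. As the characters are reduced, we have
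\[
\Phi(\fp)=L\big(\tau_2(\alpha),\dots,\tau_m(\alpha)\big),
\quad\text{where}\;
L(y_2,\dots,y_m)=\sum_{i=1}^r\frac{c_i}{\chi_i(\fa)}\prod_{j=2}^my_j^{n_i(\tau_j)}.
\]
Different types give different monomials, so the Laurent polynomial $L$ is non-zero by the hypothesis. Multiplying it by a monomial with non-negative exponents and by a positive integer, we get a non-zero polynomial $G\in\cO_M[y_2,\dots,y_m]$, where $M$ is a fixed number field containing all the $\tau_j(k)$. The congruence $\Phi(\fp)\equiv0$ implies $G(\tau_2(\alpha),\dots,\tau_m(\alpha))\equiv0\bmod\fP$. Since $\alpha\in\fP$, it follows that
\begin{equation}
\label{eq:shift}
G\big(\tau_2(\alpha)-\alpha,\dots,\tau_m(\alpha)-\alpha\big)\equiv0\bmod\fP .
\end{equation}
The coordinate $u_1$ cancels in every difference:
\[
\tau_i(\alpha)-\alpha=\sum_{j=2}^m\big(\tau_i(\omega_j)-\omega_j\big)u_j .
\]
The left-hand side of \eqref{eq:shift} is thus the value at $\boldsymbol u=(u_2,\dots,u_m)$ of a fixed polynomial $H$ with coefficients in $\cO_M$. This polynomial is non-zero, because
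\[
\det\big(\tau_i(\omega_j)-\omega_j\big)_{2\le i,j\le m}
=\det\big(\tau_i(\omega_j)\big)_{1\le i,j\le m}\ne0 .
\]
We split the primes into two groups.

\smallskip\noindent
\textbf{Case 1}: $H(\boldsymbol u)\ne0$.
By \eqref{eq:shift}, $p$ divides the non-zero integer $\N_{M/\Q}(H(\boldsymbol u))$. This integer has absolute value at most $X^{O(1)}$, so it has $O(1)$ prime factors in $[X,2X]$. There are $(2B+1)^{m-1}$ vectors $\boldsymbol u$, and we get $O(B^{m-1})$ primes.

\smallskip\noindent
\textbf{Case 2}: $H(\boldsymbol u)=0$.
A non-zero polynomial $H$ in $m-1$ variables has at most $(\deg H)(2B+1)^{m-2}$ integer zeros in $[-B,B]^{m-1}$. Each of them comes from at most $2B+1$ numbers $\alpha$, and $\alpha$ determines $p$. Again we get $O(B^{m-1})$ primes.

\smallskip
Since $B^{m-1}\ll X^{1-1/m}$, the theorem follows.
\end{proof}

\begin{prop}
\label{pr:indep}
Let $\chi_1,\dots,\chi_r$ be reduced Hecke characters of $k$ modulo $\ff$.
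\begin{itemize}
\item[(i)] If they are distinct and $c_1,\dots,c_r\in\Qb$ are not all zero, then a positive proportion of primes $p$ lie below some $\fP$ of degree one with $\sum_ic_i\chi_i(\fp)\not\equiv0\bmod\fP$.
\item[(ii)] Suppose that their types are linearly independent. Let $e\ge1$, and let $Q\in\Qb[x_1,\dots,x_r]$ be non-zero. Then only $O(X^{1-1/m})$ primes $p\le X$ lie below some $\fP$ of degree one for which the system
\[
Q(z_1,\dots,z_r)\equiv0,\qquad z_i^e\equiv\chi_i(\fp)\quad(i=1,\dots,r)
\]
has a solution modulo $\fP$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Distinct characters of a group are linearly independent, so $\sum_ic_i\chi_i$ does not vanish identically on some ray class. That class contains $\gg X/\log X$ prime ideals of degree one and norm at most $X$. Now apply Theorem~\ref{thm:Hecke}.

(ii) The product of $Q(\zeta_1x_1,\dots,\zeta_rx_r)$ over all $r$-tuples of $e$-th roots of unity has the form $\widetilde Q(x_1^e,\dots,x_r^e)$ with $\widetilde Q\ne0$. A solution of the system forces $\Phi(\fp)\equiv0\bmod\fP$ for $\Phi=\widetilde Q(\chi_1,\dots,\chi_r)$. Distinct monomials in the $\chi_i$ are reduced characters of distinct types, so Theorem~\ref{thm:Hecke} applies to every ray class.
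\end{proof}

\begin{remark}
\label{rem:order}
The proof of Theorem~\ref{thm:Hecke} also bounds multiplicative orders. Let $\chi$ be reduced and of non-zero type, and take $\Phi=\chi^j-1$. On each ray class we can use $G=G_1^j-G_2^j$, where $G_1,G_2$ are fixed non-proportional monomials over $\cO_M$. The norm in Case~1 is then at most $X^{O(j)}$, and the degree in Case~2 is $O(j)$. Summing over $j\le Y$, we see that $\chi(\fp)$ has order at most $Y$ modulo $\fP$ for only $O(Y^2X^{1-1/m})$ primes $p\in[X,2X]$.
\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:forms}}]
Let $f_i$ have weight $w_i$ and CM by $K_i$. There is a Hecke character $\psi_i$ of $K_i$, with $\psi_i((\alpha))=\alpha^{w_i-1}$ for $\alpha$ congruent to $1$ modulo its conductor, such that $f_i=\sum_\fa\psi_i(\fa)q^{\N\fa}$; see~\cite{Ri77}. Let $p$ split completely in $k$, let $\fP$ be any prime above it, and put $\fp_i=\fP\cap K_i=\N_{k/K_i}\fp$. By \eqref{eq:val} we have $\psi_i(\fp_i)\equiv0\bmod\fP$, hence
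\[
a_p(f_i)=\psi_i(\fp_i)+\psi_i(\overline{\fp}_i)\equiv\chi_i(\fp)\bmod\fP,
\quad\text{where}\;\chi_i(\fa)=\psi_i\big(\overline{\N_{k/K_i}\fa}\big).
\]
Let $\varepsilon_i$ be the quadratic character of $\Gal(k/\Q)$ that corresponds to $K_i$. Then $\chi_i$ is a reduced Hecke character of $k$ of type $(w_i-1)(1-\varepsilon_i)/2$. The characters $1,\varepsilon_1,\dots,\varepsilon_r$ are distinct, so these types are linearly independent. Proposition~\ref{pr:indep}\,(ii) with $e=1$ gives the bound. The last assertion follows because the primes that split completely in $k$ have positive density.
\end{proof}

%==================================================

\section{Algebraic independence of factorials}
\label{s3}

In this section $k=\Q(\zeta_N)$, and $\sigma_t$ is the automorphism $\zeta_N\mapsto\zeta_N^t$. For a prime ideal $\fp\nmid N$, let $\omega_\fp$ be the $N$-th power residue symbol, so that $\omega_\fp(x)\equiv x^{(\N\fp-1)/N}\bmod\fp$. For integers $a,b\ge1$ with $a+b<N$ consider the Jacobi sum
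\[
J_{a,b}(\fp)=-\sum_{x\in\cO_k/\fp,\ x\ne0,1}\omega_\fp(x)^{-a}\omega_\fp(1-x)^{-b}.
\]
We need two classical results.

\begin{theorem}[Weil \cite{We52}]
\label{thm:Weil}
The function $J_{a,b}$ extends to a Hecke character of $k$ modulo $N^2$. Its type is given by Stickelberger's formula
\[
n(\sigma_t^{-1})=\Big\{\frac{ta}N\Big\}+\Big\{\frac{tb}N\Big\}-\Big\{\frac{t(a+b)}N\Big\}.
\]
\end{theorem}

\begin{theorem}[Koblitz and Ogus \cite{KO79}; see also \cite{Ku79}]
\label{thm:KO}
The functions $b_s$, $s\in\frac1N\Z/\Z$, span a $\Q$-vector space of dimension $\varphi(N)/2$. Every linear relation among them is a $\Q$-linear combination of the relations
\[
b_s+b_{-s}=0\qquad\text{and}\qquad b_{ds}=\sum_{j=0}^{d-1}b_{s+j/d}\quad\text{for}\; d\mid N .
\]
\end{theorem}

Setting $t=1$ in Theorem~\ref{thm:Weil} shows that $J_{a,b}$ is reduced. For a prime $p=Nf+1$ and $\fp\mid p$, the binomial theorem gives the familiar congruence
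\begin{equation}
\label{eq:Jacobi}
\begin{split}
J_{a,b}(\fp)&\equiv-\sum_{x\bmod p}x^{p-1-af}(1-x)^{p-1-bf}\\
&\equiv(-1)^{af}\binom{p-1-bf}{af}\equiv\binom{(a+b)f}{af}\bmod\fp .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gamma}}]
For $s\in\frac1N\Z\cap(0,1)$ and $p\nmid N$ we have $\lfloor sp\rfloor+\lfloor(1-s)p\rfloor=p-1$. Wilson's theorem then gives the reflection formula
\begin{equation}
\label{eq:refl}
\lfloor sp\rfloor!\,\lfloor(1-s)p\rfloor!\equiv\pm1\bmod p .
\end{equation}

Suppose first that $b_{s_1},\dots,b_{s_r}$ are linearly independent. Let $p=Nf+1$, so that $\lfloor ap/N\rfloor=af$ for $0<a<N$. Put $\theta_a=J_{1,1}J_{1,2}\dotsb J_{1,a-1}$, with $\theta_1=1$. By \eqref{eq:Jacobi},
\[
(af)!\equiv f!^{\,a}\,\theta_a(\fp)\bmod\fp .
\]
The case $a=N-1$ and \eqref{eq:refl} give $f!^{\,N}\theta_{N-1}(\fp)\equiv\pm1$. Therefore
\begin{equation}
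\label{eq:fact}
(af)!^{\,2N}\equiv\chi_a(\fp)\bmod\fp,
\quad\text{where}\;\chi_a=\theta_a^{2N}\theta_{N-1}^{-2a}.
\end{equation}
By Theorem~\ref{thm:Weil}, the type of $\theta_a$ at $\sigma_t^{-1}$ telescopes to $a\{t/N\}-\{ta/N\}$. For $a=N-1$ this is $N\{t/N\}-1$. The reduced character $\chi_a$ thus has type
\[
2a-2N\{ta/N\}=2N\big(b_{a/N}(1)-b_{a/N}(t)\big)
\]
at $\sigma_t^{-1}$. The linear map $b\mapsto b(1)-b$ is injective on odd functions, because a constant odd function is zero. Hence the characters $\chi_{Ns_1},\dots,\chi_{Ns_r}$ have linearly independent types. Proposition~\ref{pr:indep}\,(ii) with $e=2N$, together with \eqref{eq:fact}, gives the bound $O(X^{1-1/\varphi(N)})$. The primes $p\equiv1\bmod N$ have positive density, so $\bg(s_1),\dots,\bg(s_r)$ are algebraically independent.

For the converse we have to deal with all primes. Let $U$ be the set of those $(t_p)_p\in\cA^\times$ for which there are an integer $e\ge1$ and a finite set $\Sigma\subset\Q^\times$ such that $t_p^e$ is congruent to an element of $\Sigma$ for all large $p$. This is a subgroup, and $\cA^\times/U$ is torsion-free. View $\bg$ as a map from $\frac1N\Z/\Z$ to $\cA^\times/U$. We claim that it satisfies the relations of Theorem~\ref{thm:KO}, written multiplicatively.

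The first relation follows from \eqref{eq:refl} and $\bg(0)=1$. In the second we may assume $0\le s<1/d$. For $0\le j<d$, the map $x\mapsto dx-jp$ sends the integers of the interval $(jp/d,(s+j/d)p]$ bijectively onto the integers of $(0,dsp]$ that are congruent to $-jp$ modulo $d$. Consequently,
\[
\lfloor dsp\rfloor!\equiv d^{\lfloor dsp\rfloor}\prod_{j=0}^{d-1}\frac{\lfloor(s+j/d)p\rfloor!}{\lfloor jp/d\rfloor!}\bmod p .
\]
The product of the denominators defines an element of $U$ by \eqref{eq:refl}. So does the power of $d$, since $N\lfloor dsp\rfloor$ is congruent modulo $p-1$ to the bounded integer $Nds-N\{dsp\}$. This proves the claim.

Now let $\sum_i\nu_ib_{s_i}=0$ with integers $\nu_i$ not all zero. By Theorem~\ref{thm:KO} and the claim, $\prod_i\bg(s_i)^{\nu_i}\in U$. For suitable $e$ and $\Sigma$, the non-zero Laurent polynomial $\prod_{c\in\Sigma}(x_1^{e\nu_1}\dotsb x_r^{e\nu_r}-c)$ therefore vanishes at $(\bg(s_1),\dots,\bg(s_r))$. Clearing denominators, we see that these elements are algebraically dependent.

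Finally, by Theorem~\ref{thm:KO} and what we have proved, the largest algebraically independent subset of $\{\bg(a/N):0<a<N\}$ has $\varphi(N)/2$ elements. So the quotient of the algebra they generate by any of its finitely many minimal prime ideals has transcendence degree at most $\varphi(N)/2$. Any $\varphi(N)/2+1$ elements satisfy a non-trivial relation modulo each of these ideals. The product of these relations holds in the algebra itself, because $\cA$ has no non-zero nilpotents.
\end{proof}

%==================================================

\section{Periods of CM abelian varieties}
\label{s4}

Let $A$ be an abelian variety of dimension $g$ over $\Q$, and let $E\subset\End(A_{\Qb})\otimes\Q$ be commutative and semisimple of dimension $2g$. Choose a finite Galois extension $K/\Q$ over which all endomorphisms of $A$ are defined and which contains the images of the $2g$ homomorphisms $\rho\colon E\to\Qb$. Write $V=H^1_{\mathrm{dR}}(A/\Q)$. The space $V\otimes K$ has a basis $(e_\rho)_\rho$ such that $E$ acts on $e_\rho$ through $\rho$, and $g$ of these vectors span $\Fil^1\otimes K$. Put $h(\rho)=1$ for those, and $h(\rho)=0$ for the others. We use three known facts.

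\begin{itemize}
\item[(A)] The dimension of $\MT(A)$ is the rank of the matrix $(h(\tau\rho))_{\tau,\rho}$, where $\tau$ runs over $\Gal(K/\Q)$. See \cite{De82,Ri80}.
\item[(B)] At a prime $\fp$ of $K$ of good reduction, the Frobenius endomorphism is the reduction of an element $\pi_\fp\in E$, and $\chi_\rho(\fp)=\rho(\pi_\fp)$ defines a Hecke character of $K$. The group $\Gal(\Qb/K)$ acts on $T_\ell(A)\otimes\Qb_\ell$ by the sum of the corresponding $\ell$-adic characters. This is the theory of Shimura and Taniyama; see \cite[Section~7]{ST68}.
\item[(C)] Let $W$ be a $\Q$-space of Hodge classes of type $(w,w)$ in a tensor product of copies of $H^1(A(\C),\Q)$ and its dual. If $K$ is large enough, then $W\otimes\C$ has a basis of $K$-rational de Rham tensors $\xi_i$ that satisfy $\phi(\xi_i)=p^w\xi_i$ for the crystalline Frobenius $\phi$ at all but finitely many primes of $K$. The rationality is due to Deligne \cite{De82}, and the statement about $\phi$ to Ogus \cite{Og82}; see also \cite{Bl94}.
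\end{itemize}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:periods}}]
Put $d=\dim\MT(A)-1$, and let
\[
\Lambda=\Big\{\nu\in\Z^{2g}:\ \sum_\rho\nu_\rho h(\tau\rho)\text{ does not depend on }\tau\in\Gal(K/\Q)\Big\}.
\]
The span of the functions $\tau\mapsto h(\tau\rho)$ contains the constants, since $\sum_\rho h(\tau\rho)=g$. By (A), the group $\Z^{2g}/\Lambda$ is free of rank $d$. Enlarging $K$ does not change~$\Lambda$.

For $\nu\in\Lambda$ put $w=\sum_\rho\nu_\rho h(\rho)$ and $e^\nu=\bigotimes_\rho e_\rho^{\otimes\nu_\rho}$, where negative powers refer to the dual basis. Over $\C$, this tensor is proportional to the same product of $E$-eigenvectors in $H^1(A(\C),\Q)\otimes K$. By the definition of $\Lambda$, and because $h(\overline\rho)=1-h(\rho)$, all Galois conjugates of the latter product have Hodge type $(w,w)$. Their span is defined over $\Q$, so $e^\nu$ is a complex linear combination of Hodge classes. Fix a basis of $\Lambda$, and take $K$ so large that (C) applies to all its members. For each of them we then have
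\begin{equation}
\label{eq:Hodge}
e^\nu=\sum_i\kappa_i\xi_i\quad\text{with}\;\kappa_i\in K .
\end{equation}

\smallskip\noindent
\textbf{Step 1}: the shape of the Frobenius matrix.
Let $p$ be large, let $\fp\mid p$ be a prime of $K$, and let $\sigma\in\Gal(K/\Q)$ be its Frobenius element. The crystalline Frobenius on $V\otimes K_\fp$ is $\phi=F_p\otimes\sigma$. It is $\sigma$-linear and commutes with $E$, so it maps $e_\rho$ to a multiple of $e_{\sigma\rho}$. It is integral, it is divisible by $p$ on $\Fil^1$, and $\det F_p=p^g$. Hence
\begin{equation}
\label{eq:phi}
\phi(e_\rho)=p^{h(\rho)}\sigma(y_\rho)\,e_{\sigma\rho}
\end{equation}
for some units $y_\rho\in K_\fp$. Equivalently,
\[
(F_p\otimes1)e_\rho=p^{h(\rho)}y_\rho\,e'_\rho,
\quad\text{where}\; e'_\rho=(1\otimes\sigma^{-1})e_{\sigma\rho}.
\]
The basis $(e'_\rho)_\rho$ of $V\otimes K$ depends only on $\sigma$. Thus the $p$-component of each period of $V$ is congruent modulo $\fp$ to a linear form in $y=(y_\rho)_\rho$, whose coefficients lie in $K$ and depend only on $\sigma$.

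\smallskip\noindent
\textbf{Step 2}: the upper bound.
Apply $\phi$ to \eqref{eq:Hodge}, use \eqref{eq:phi} and (C), and cancel $p^w$. We obtain
\[
\sigma\Big(\prod_\rho y_\rho^{\nu_\rho}\Big)\bigotimes_\rho e_{\sigma\rho}^{\otimes\nu_\rho}=\sum_i\sigma(\kappa_i)\xi_i .
\]
So $\prod_\rho y_\rho^{\nu_\rho}$ is an element of $K^\times$ that depends only on $\sigma$ and $\nu$. As $\nu$ runs over our basis of $\Lambda$, these equations place $y$ on a fixed $K$-variety $Y_\sigma$, a translate of a torus of dimension $d$.

Take any $d+1$ elements of $\cP(A)$. By Step~1, their $p$-components are congruent modulo $\fp$ to the values at $y$ of $d+1$ polynomials over $K$ that depend only on $\sigma$. On $Y_\sigma$ these polynomials satisfy a non-trivial relation $Q_\sigma$ with coefficients in $K$. The product of all Galois conjugates of all the $Q_\sigma$ is a non-zero polynomial over $\Q$, and it vanishes at our $d+1$ elements of $\cA$.

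\smallskip\noindent
\textbf{Step 3}: the lower bound.
Let $p$ split completely in $K$. Then $\sigma=1$ and $\phi$ is induced by $\pi_\fp$, so \eqref{eq:phi} and (B) give
\[
\chi_\rho(\fp)=p^{h(\rho)}y_\rho .
\]
The valuation of $\chi_\rho(\fp)$ at $\tau^{-1}\fp$ equals that of $\chi_{\tau\rho}(\fp)$ at $\fp$, which is $h(\tau\rho)$. A character of type $n$ takes at $\fp$ a value with ideal factorisation $\prod_\tau(\tau\fp)^{n(\tau)}$. The type of $\chi_\rho$ is therefore $\tau^{-1}\mapsto h(\tau\rho)$. It follows that $y_\rho=\chi_\rho^*(\fp)$, and that $\chi_\rho^*$ has type $\tau^{-1}\mapsto h(\tau\rho)-h(\rho)$. The lattice of linear relations among these reduced types is $\Lambda$. So we can choose $\rho_1,\dots,\rho_d$ for which they are linearly independent.

We have $y_\rho=p^{-h(\rho)}e_\rho^\vee(F_pe_\rho)$, where $(e_\rho^\vee)_\rho$ is the dual basis, and $e_\rho\in\Fil^{h(\rho)}\otimes K$. Hence there is an element $\boldsymbol y_\rho\in\cP(A)\otimes K$ whose residue at every large split prime $\fp$ is $\chi^*_\rho(\fp)$. By Proposition~\ref{pr:indep}\,(ii) for $k=K$, the elements $\boldsymbol y_{\rho_1},\dots,\boldsymbol y_{\rho_d}$ are algebraically independent over $K$. The transcendence degree of a finitely generated algebra over a field is its Krull dimension, which is unchanged by a finite extension of scalars. Therefore $\cP(A)$ has transcendence degree at least $d$.
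\end{proof}

To reach the primes that do not split in $K$, we apply Theorem~\ref{thm:Hecke} to their decomposition fields.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:zeros}}]
Fix a prime $\ell$, an embedding $\Qb\subset\Qb_\ell$ and an element $\sigma\in\Gal(K/\Q)$. Let $k$ be the fixed field of $\sigma$. By (B), the representation $T_\ell(A)\otimes\Qb_\ell$ of $\Gal(\Qb/k)$ is semisimple, and it is a sum of characters on the normal subgroup $\Gal(\Qb/K)$. The quotient $\Gal(K/k)$ is cyclic. By Clifford theory the representation is a sum of representations induced from characters $\psi_j$ of groups $\Gal(\Qb/L_j)$, where $k\subset L_j\subset K$.

An $\ell$-adic character comes from a Hecke character exactly when it is Hodge--Tate at the places above $\ell$ \cite[Chapter~III]{Se68}, and this property can be tested after a finite extension. So, by (B), each $\psi_j$ comes from a Hecke character of $L_j$, which we denote by the same letter. Then $\theta_j(\fa)=\psi_j(\fa\cO_{L_j})$ is a Hecke character of~$k$.

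Let $\fP$ have Frobenius element $\sigma$ in $K$. Then $\fp=\fP\cap k$ has degree one and is inert in $K/k$, so that
\[
T^{2g}+c_1(p)T^{2g-1}+\dots+c_{2g}(p)=\prod_j\big(T^{[L_j:k]}-\theta_j(\fp)\big).
\]
Thus $Q(c_1(p),\dots,c_{2g}(p))$ is a fixed polynomial in the $\theta_j(\fp)$, with constant term $Q(0,\dots,0)$. The $\theta_j(\fp)$ are algebraic integers. By \eqref{eq:val}, each monomial in the $\theta_j$ is either reduced or has its value at $\fp$ divisible by $\fP$. Discarding the monomials of the second kind, we get
\[
Q\big(c_1(p),\dots,c_{2g}(p)\big)\equiv\Phi_\sigma(\fp)\bmod\fP,
\]
where $\Phi_\sigma$ is a linear combination of reduced Hecke characters of $k$ modulo some ideal $\ff_\sigma$.

Let $S$ be the set of primes $p$ below some $\fP$, with Frobenius element $\sigma$ say, such that $\Phi_\sigma$ vanishes identically on the ray class of $\fp$ modulo $\ff_\sigma$. Both $\sigma$ and this class are determined by the Frobenius element of $\fP$ in a Galois number field that contains $K$ and all the ray class fields involved. So $S$ is Frobenian, and the congruence of the theorem holds for all large $p\in S$. Outside $S$ it holds for $O(X^{1-\delta})$ primes $p\le X$, with $\delta=1/[K:\Q]$, by Theorem~\ref{thm:Hecke} applied to each $\sigma$ and each remaining ray class.

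Finally, $|\theta_j(\fp)|=p^{[L_j:k]/2}$. A non-constant monomial in the $\theta_j$ therefore has infinite order, and so its type is non-zero. The part of $\Phi_\sigma$ of type zero is thus the constant $Q(0,\dots,0)$. If this constant is non-zero, Theorem~\ref{thm:Hecke} applies to every ray class.
\end{proof}

%==================================================

\section{Concluding remarks}
\label{s5}

It is asked in \cite[Section~3]{LZ25a} whether one can decide that a solution of a linear recursion with polynomial coefficients vanishes modulo all large primes at the corresponding indices. Our results give such a procedure for one natural family, along the primes $p\equiv1\bmod N$. Let $t_f$ be a polynomial with rational coefficients in the binomial coefficients $\binom{(a+b)f}{af}$, where $a,b\ge1$ and $a+b<N$. Let $\Phi$ be the same polynomial in the characters $J_{a,b}$. By \eqref{eq:Jacobi} and Proposition~\ref{pr:indep}\,(i), we have $t_f\equiv0\bmod p$ for all large primes $p=Nf+1$ if and only if all coefficients of $\Phi$ vanish once equal characters are collected. In other words, every polynomial congruence of this kind is a linear combination of congruences between two monomials. Whether two monomials in the $J_{a,b}$ are equal is a finite check: compare their types, and their values at prime ideals that generate the ray class group modulo~$N^2$.

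Cosgrave and Dilcher have studied the multiplicative order of $((p-1)/N)!$ modulo $p$, with emphasis on $N=3,4,6$; see, for example, \cite{CD16}. For any $N\ge3$, Remark~\ref{rem:order} and \eqref{eq:fact} show that this order exceeds $p^{1/(2\varphi(N))}/\log p$ for all primes $p\equiv1\bmod N$ outside a set of density zero.

The exponent in Theorem~\ref{thm:Hecke} should be best possible for $m=2$. Every prime $p=4f+1$ of the form $v^2+1$ satisfies $\binom{2f}f\equiv2\bmod p$, and one expects $\asymp\sqrt X/\log X$ such primes up to $X$. We do not know the true exponent for larger~$m$.

Step~2 in the proof of Theorem~\ref{thm:periods} places the periods on finitely many varieties $Y_\sigma$ of the same dimension, and Step~3 uses only $\sigma=1$. That is enough for the transcendence degree. The full conjecture of Rosen also requires Zariski density in $Y_\sigma$ for $\sigma\ne1$, where our method controls the characteristic polynomial of Frobenius (Theorem~\ref{thm:zeros}) but not its individual entries. The first case we cannot handle is to show that no non-zero integer polynomial vanishes at $((p-3)/4)!$ modulo $p$ for all large $p\equiv3\bmod4$. The method also says nothing about eigenforms without CM or about finite zeta values, for which we have no description of Frobenius by the points of a fixed lattice.

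%==================================================

\end{document}
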